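\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\Aut{{\rm Aut}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Kum{{\rm Kum}}
\def\NS{{\rm NS}}
\def\H{{\rm H}}
\def\ov{\overline}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\O{{\cal O}}
\def\sB{{\cal B}}
\def\sL{{\cal L}}
\def\si{\sigma}
\def\La{\Lambda}

\title{Potential $p$-adic density of rational points on Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\section*{Introduction}

This paper is about the $p$-adic closure of the set of rational points of a K3 surface $X$ over a number field $k$. Skorobogatov \cite{Sk} conjectured that $X(k)$ is dense in the Brauer--Manin set of $X$. The group $\Br(X)$ is finite modulo the image of $\Br(k)$ by \cite{SZ1}, so only finitely many places take part in the obstruction. When $X(k)\neq\emptyset$, the conjecture therefore predicts that $X(k)$ is dense in $X(k_v)$ for all but finitely many places $v$. Skorobogatov and Zarhin \cite{SZ2} computed the Brauer groups of many Kummer surfaces, and asked for theoretical evidence about the Hasse principle and weak approximation on the surfaces with no obstruction.

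Such evidence is scarce. After a finite extension of the ground field, rational points on a Kummer surface become Zariski dense \cite{BT}; see \cite{GM} for the stronger property of not being thin. Swinnerton-Dyer \cite{SD} proved $2$-adic density for three diagonal quartic surfaces, and Pannekoek \cite{P} treated certain surfaces $\Kum(E\times E)$ at certain primes. The result closest to ours is due to Konstantinou, Navone and Spencer \cite{KNS}. For an elliptic curve $E$ over $\Q$ without complex multiplication they prove $p$-adic density on $\Kum(E\times E)$ for all large $p$ with $a_p(E)\neq\pm1$. This covers all large $p$ if $E$ has a rational point of order $2$. For the curve $y^2=x^3-x$ they cover every prime. Their method looks for a quadratic twist of $E$ with dense rational points, and so depends on the abelian surface being a square.

We prove a result that applies to every Kummer surface. A place $v$ of a number field $K$ is said to have {\it degree one} if $K_v=\Q_p$ for some prime $p$. These places have density $1$.

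\medskip

\noindent{\bf Main Theorem.} {\it Let $A$ be any abelian surface over a number field $k$, and let $X=\Kum(A)$. There is a finite extension $K/k$ such that $X(K)$ is dense in $X(K_v)$ for all but finitely many places $v$ of $K$ of degree one. The approximating points can be taken on rational curves defined over $K$.}

\medskip

Nothing is assumed about the endomorphisms, the polarisations or the reductions of $A$. In particular, $A$ can be simple, or a product of two non-isogenous elliptic curves. The theorem falls short of weak approximation, since it deals with one place at a time and leaves out the places of higher degree. Unlike \cite{KNS}, it also requires an extension of the ground field.

Section \ref{s1} is geometric. For a suitable prime $\ell$ we consider the surfaces $Y=\Kum(A/\Phi)$, where $\Phi$ is a subgroup of order $\ell^2$ of the $\ell$-torsion group $A_\ell$. They all dominate $X$. Every element of $A_\ell$ lies in some $\Phi$ for which $Y$ has two elliptic fibrations of Mordell--Weil rank at least $15$ (Corollary \ref{cover}). The idea of passing to a K3 surface that dominates $X$ goes back to \cite{BT}. What matters here is that finitely many such surfaces account for {\it all} local points of a dense open subset of $X$.

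In Section \ref{s2} we bound the number of points of a curve in a small subgroup of a product of two elliptic curves over $\F_p$ (Proposition \ref{step}). This is an elliptic analogue of the bounds for multiplicative subgroups in \cite{GV}, \cite{HK} and \cite{CZ}. As in \cite{HK}, the proof is by Stepanov's method.

In Section \ref{s3} we deduce that for every large $p$ the automorphisms of $Y$ have an orbit in $Y(\F_p)$ whose complement has bounded size (Proposition \ref{orbit}). The plan of enlarging an orbit by passing from one fibration to another is that of Bourgain, Gamburd and Sarnak \cite{BGS} for the Markoff surface. On a K3 surface the groups of points of the fibres vary, and this obstructs their argument, see the discussion in \cite{FLST}. We use the large Mordell--Weil rank to get around this, counting as Gupta and Murty do in \cite{GuM}.

Section \ref{s4} passes from $\F_p$ to $\Q_p$ and deals with the remaining residue classes. In Section \ref{s5} we prove the Main Theorem and give examples.

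\section{Isogenies and elliptic fibrations over an algebraically closed field} \label{s1}

In this section the ground field is $\ov k\subset\C$. We refer to \cite{H} for standard facts about K3 surfaces. A {\it root} of a lattice is a vector of square $-2$, and $U$ is the even unimodular lattice of signature $(1,1)$.

\begin{defi}
A K3 surface $Y$ is {\rm well fibred} if its Picard number is at least $17$ and it has two elliptic fibrations $\pi_1,\pi_2:Y\to\P^1$, each with a section, such that

{\rm (a)} a fibre of $\pi_1$ and a fibre of $\pi_2$ have intersection number $2$;

{\rm (b)} all fibres of $\pi_1$ and $\pi_2$ are integral;

{\rm (c)} the $j$-invariants of $\pi_1$ and $\pi_2$ are not constant.
\end{defi}

\begin{prop} \label{lattice}
Let $\ell>4^{20}$ be a prime congruent to $2$ modulo $3$. Let $Y$ be a K3 surface of Picard number at least $17$. If $N=\NS(Y)$ has index $\ell$ in an even lattice $N^+$ of discriminant prime to $\ell$, then $Y$ is well fibred.
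\end{prop}
{\em Proof} The discriminant groups of $N$ and $N^+$ are generated by at most $22-17=5$ elements. We use two results of Nikulin \cite[Cor. 1.13.3, 1.13.5]{N}: an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $3$ is unique in its genus, and has $U$ as an orthogonal summand.

\smallskip

{\it Step} 1. Write $N^+=U\oplus N_0$, and let $e_1,f$ be a basis of $U$ with $e_1^2=f^2=0$ and $e_1\cdot f=1$. The lattice $N_0\otimes\Z_2$ has an even unimodular summand of rank at least $10$, so it contains $U\otimes\Z_2$. Hence there is a vector $w\in N_0$ with $w^2=-4a$, where $a$ is odd. Put $e_2=ae_1+2f+w$. Then
$$e_1^2=e_2^2=0,\qquad e_1\cdot e_2=2,\qquad e_1\cdot N^+=e_2\cdot N^+=\Z.$$
The sublattice $P=\Z e_1\oplus\Z e_2$ is primitive, because $e_1$ and $e_2$ are primitive and $(e_1+e_2)/2$ has odd square. It contains no roots.

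Call a root $r\in N^+$ {\it bad} if $(r\cdot e_1)(r\cdot e_2)\leq0$. Let $x\mapsto x'$ be the orthogonal projection of $N^+$ to $P^\perp\otimes\Q$. Its image $M$ is a negative definite lattice of rank $d$, where $15\leq d\leq18$, and
$$(x')^2=x^2-(x\cdot e_1)(x\cdot e_2)\in\Z.$$
If $r$ is bad, then $r'\neq0$ and so $(r')^2$ is $-1$ or $-2$. In particular, $r'\notin\ell M$. The open balls of radius $1/2$ centred at the points of $M$ are disjoint, hence there are at most $(1+2\sqrt2)^{18}<4^{18}$ possibilities for $r'$.

\smallskip

{\it Step} 2. For a non-zero vector $x$ of the non-degenerate quadratic space $N^+/\ell$, let $N_x\subset N^+$ be the sublattice of vectors orthogonal to $x$ modulo $\ell$. We have $N=N_{x_0}$ for some $x_0$. Suppose that $x^2=x_0^2$. By Witt's theorem an isometry of $N^+/\ell$ sends $x_0$ to $x$, and by Hensel's lemma it lifts to $N^+\otimes\Z_\ell$. At the other primes $N_x$ and $N$ coincide with $N^+$. Thus $N_x$ is in the genus of $N$, and so $N_x\simeq N$.

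The orthogonal complement to $P$ in $N^+/\ell$ is the non-degenerate space $M/\ell$. The quadric $x^2=x_0^2$ has at least $\ell^{d-1}/2$ non-zero points in this space, and at most $2\ell^{d-2}$ points in any hyperplane. As $\ell>4^{20}$, we can choose $x\neq0$ on this quadric which is not orthogonal to any bad root. Then $N_x$ contains $e_1$ and $e_2$, but no bad roots. The group $e_i\cdot N_x$ contains $2$ and $\ell$, so it equals $\Z$.

Identify $N_x$ with $\NS(Y)$. No root is orthogonal to $e_1+e_2$, so after applying $\pm1$ and an element of the Weyl group we can assume that $e_1+e_2$ is ample. Every smooth rational curve on $Y$ then has positive intersection with both $e_1$ and $e_2$. Therefore $e_i$ is nef, and is the class of a fibre of a genus one fibration $\pi_i$ with integral fibres. This fibration has a section since $e_i\cdot N=\Z$. We have proved (a) and (b).

\smallskip

{\it Step} 3. Suppose that $\pi_i$ has constant $j$-invariant. Then its singular fibres are cuspidal, so $j=0$, and the generic fibre has an automorphism $\omega$ with $\omega^2+\omega+1=0$. Since the fibres are integral, $N$ is the orthogonal sum of $U$ and the Mordell--Weil lattice. Thus $\omega$ induces an isometry of the $\ell$-primary part $D$ of the discriminant group of $N$, which satisfies the same equation.

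The group $D$ has order $\ell^2$ and has an isotropic subgroup of order $\ell$. So it is cyclic or a hyperbolic plane over $\F_\ell$, and it has at most two such subgroups. As $\omega^3=1$, each of them is $\omega$-stable. Hence $\omega^2+\omega+1=0$ has a solution in $\F_\ell$, which is impossible for $\ell\equiv2\bmod3$. QED

\medskip

Let $A$ be an abelian surface, and let $\ell$ be an odd prime that does not divide the discriminant of $\NS(A)$. By a {\it plane} we mean a subgroup of order $\ell^2$ in $A_\ell$.

\begin{lem} \label{plane}
Every $\delta\in A_\ell$ lies in a plane $\Phi$ such that $\NS(A/\Phi)$ is isometric to a sublattice of index $\ell$ in $\NS(A)$.
\end{lem}
{\em Proof} Let $H=\H^2(A,\Z)=\wedge^2\H^1(A,\Z)$, and let $T\subset H$ be the orthogonal complement to $\NS(A)$. Then $H/\ell$ is the orthogonal sum of the non-degenerate spaces $\NS(A)/\ell$ and $T/\ell$, each of dimension at most $5$.

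The space $\H^1(A,\Z)/\ell$ is dual to $A_\ell$. Let $V$ be a $3$-dimensional subspace of it that annihilates $\delta$. Then $\wedge^2V\subset H/\ell$ is totally isotropic of dimension $3$, so it is contained in neither summand. Choose an element of $\wedge^2V$ outside both summands. It is decomposable, and up to a scalar it is the reduction of $\eta=f_3\wedge f_4$ for some basis $f_1,\ldots,f_4$ of $\H^1(A,\Z)$. The common kernel of $f_3$ and $f_4$ in $A_\ell$ is a plane $\Phi$ containing $\delta$.

The isogeny $q:A\to A/\Phi$ has degree $\ell^2$, and $q^*\H^1(A/\Phi,\Z)$ has the basis $\ell f_1,\ell f_2,f_3,f_4$. Taking exterior squares we find that $\ell^{-1}q^*$ is a Hodge isometry of $\H^2(A/\Phi,\Z)$ onto
$$H_0+\Z\,\ell^{-1}\eta,\qquad\text{where}\quad H_0=\{h\in H:\ h\cdot\eta\equiv0\bmod\ell\}.$$
It identifies $\NS(A/\Phi)$ with the intersection of this lattice with $\NS(A)\otimes\Q$. The reduction of $\eta$ is not in $\NS(A)/\ell$, so the intersection is $H_0\cap\NS(A)$. The reduction of $\eta$ is not in $T/\ell$, so the intersection has index $\ell$ in $\NS(A)$. QED

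\begin{cor} \label{cover}
For any abelian surface $A$ there is an odd prime $\ell$ such that every element of $A_\ell$ lies in a plane $\Phi$ for which $\Kum(A/\Phi)$ is well fibred.
\end{cor}
{\em Proof} Take a large prime $\ell\equiv2\bmod3$, and take $\Phi$ from Lemma \ref{plane}. The lattice $\NS(\Kum(A/\Phi))$ contains $\NS(A/\Phi)(2)\oplus\langle-2\rangle^{16}$ with index a power of $2$. Thus its rank is at least $17$, and over $\Z_\ell$ it has index $\ell$ in a unimodular lattice. Proposition \ref{lattice} applies. QED

\section{On curves in a product of two elliptic curves over a finite field} \label{s2}

Let $p$ be an odd prime, and let $E_1$ and $E_2$ be elliptic curves over $\F_p$. Let $s_i:E_i\to\P^1$ be morphisms of degree $2$ with disjoint branch loci. The equation $s_1(x_1)=s_2(x_2)$ defines a smooth, geometrically connected curve $W\subset E_1\times E_2$ of genus $5$. It is numerically equivalent to $2(E_1\times0)+2(0\times E_2)$, and so is ample.

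Let $S_i$ be a coset of a subgroup $H_i\subset E_i(\F_p)$, and put
$$I=|W(\F_p)\cap(S_1\times S_2)|.$$
The implied constants in this section are absolute.

\begin{lem} \label{weil}
We have $I=|S_1||S_2|/p+O(\sqrt p)$.
\end{lem}
{\em Proof} The inverse image of $W$ under the Lang isogeny of $E_1\times E_2$ is ample, hence geometrically connected. By Weil's theorem, the sum over $W(\F_p)$ of a non-trivial character of $(E_1\times E_2)(\F_p)$ is therefore at most $8\sqrt p$ in absolute value. The characteristic function of $S_1\times S_2$ is a linear combination of characters in which the absolute values of the coefficients add up to $1$. The trivial character gives the main term, since each of $W$, $E_1$, $E_2$ has $p+O(\sqrt p)$ points. QED

\begin{prop} \label{step}
If $\mu\leq|S_i|\leq2\mu$ for $i=1,2$, and $\mu\leq p^{2/3}$, then $I\ll\mu^{2/3}$.
\end{prop}
{\em Proof} We work over $\ov\F_p$, and can assume that $\mu$ is large. Let $J_i=E_i/H_i$ and $J=J_1\times J_2$. Let $\varphi:W\to J$ be the natural map followed by the translation that takes the image of $S_1\times S_2$ to $0$. Then $I=|\varphi^{-1}(0)|$.

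\smallskip

{\it Step} 1. Choose a non-zero invariant differential on each $J_i$. Let $\partial_i$ be the dual vector field, and let $\eta_i$ be the pullback of the differential to $W$. The divisor $D$ of $\eta_1$ is the ramification divisor of $W\to E_1$. It consists of the $8$ points above the branch locus of $s_2$. The divisor of $\eta_2$ lies above the branch locus of $s_1$, so $\rho=\eta_2/\eta_1$ is a non-constant function with polar divisor $D$. Let $\partial$ be the rational vector field on $W$ dual to $\eta_1$. On $Z=W\times J$ consider the vector field
$$\xi=\partial+\partial_1+\rho\,\partial_2.$$
It has a simple pole along $D\times J$ and no other poles. It is tangent to the fibres of the morphism
$$\psi:Z\to J,\qquad\psi(w,z)=z-\varphi(w).$$
In particular, it is tangent to the graph $\Gamma=\psi^{-1}(0)$ of $\varphi$.

Put $n=\lfloor\mu^{1/3}/5\rfloor$ and $m=\lfloor n^2/20\rfloor$. Let $u_i$ be a function of degree $2$ on $J_i$ which is regular at $0$. The $n^4$ functions
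$$\rho^au_1^bu_2^c,\qquad0\leq a<n^2,\quad0\leq b,c<n,$$
are linearly independent on $Z$. Let $F$ be a linear combination of them. Both $\partial$ and multiplication by $\rho$ map $\H^0(W,\O(jD))$ to $\H^0(W,\O((j+2)D))$. Hence the restriction of $\xi^lF$ to $W\times0$ lies in $\H^0(W,\O((n^2+2l)D))$. The vanishing of these restrictions for $0\leq l<m$ amounts to at most
$$m\,\big(8(n^2+2m)+1\big)<n^4$$
linear conditions. Choose $F\neq0$ satisfying them. Since $\xi$ is tangent to $\Gamma$ and $m<p$, the function $F|_\Gamma$ vanishes to order at least $m$ at every point of $\varphi^{-1}(0)$ outside $D$.

Let $h,\theta_1,\theta_2$ be the numerical classes of the fibres of $Z$ over $W,J_1,J_2$, respectively. We view $F$ as a section of a line bundle of class
$$\sL=8n^2h+2n\theta_1+2n\theta_2.$$
We have $\Gamma\cdot h=1$ and $\Gamma\cdot\theta_i=2|H_i|$, so that
\begin{equation}
\sL\cdot\Gamma\leq17n\mu<p. \label{deg}
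\end{equation}
If $F|_\Gamma\neq0$, then $I\leq8+17n\mu/m\ll\mu^{2/3}$, as required.

\smallskip

{\it Step} 2. Suppose that $F|_\Gamma=0$. Let $\Sigma$ be an irreducible component of the zero divisor of $F$ that contains $\Gamma$. The classes $h,\theta_1,\theta_2$ are nef, hence
\begin{equation}
\Sigma\cdot h\cdot\theta_1\leq2n,\qquad\Sigma\cdot\theta_1\cdot\theta_2\leq8n^2. \label{sig}
\end{equation}
Differentiating local equations of $\Sigma$ along $\xi$ gives a section of the line bundle $\O_Z(\Sigma+D\times J)|_\Sigma$. This section vanishes on $\Gamma$.

Assume first that it is not zero. By the Hodge index theorem on the surface $W\times0\times J_2$ we have $\Sigma^2\cdot\theta_1\leq2(\Sigma\cdot h\cdot\theta_1)(\Sigma\cdot\theta_1\cdot\theta_2)$. Thus (\ref{sig}) gives
$$2\mu\leq\Gamma\cdot\theta_1\leq\Sigma\cdot(\Sigma+8h)\cdot\theta_1\leq32n^3+16n<\mu,$$
which is absurd.

So $\xi$ is tangent to $\Sigma$. If $\psi|_\Sigma$ were dominant, it would be inseparable. But its degree $\Sigma\cdot\Gamma$ is less than $p$ by (\ref{deg}), because every effective divisor meets the fibres of $\psi$ non-negatively. Hence $\Sigma=\psi^{-1}(C)$ for a curve $C\subset J$. Now $\Sigma\cdot\theta_1\cdot\theta_2$ is the degree of the map $W\times C\to J$ that sends $(w,c)$ to $\varphi(w)+c$. This degree is the intersection number of $\varphi_*W$ with the curve $[-1]C$. Since $\varphi_*W$ is numerically equivalent to $2|H_1|(J_1\times0)+2|H_2|(0\times J_2)$, the degree is at least $2\mu$. This contradicts (\ref{sig}). QED

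\medskip

For $\mu>p^{2/3}$ we have $\sqrt p<\mu^{3/4}$. So the two results together show that, for any $\mu$,
\begin{equation}
I\ll\mu^{3/4}+\mu^2/p\qquad\text{if}\quad\mu\leq|S_1|,|S_2|\leq2\mu. \label{inc}
\end{equation}

\section{Orbits of automorphisms modulo $p$} \label{s3}

Let $Y$ be a K3 surface over a number field $k$ such that $\ov Y=Y\times_k\ov k$ is well fibred. Enlarging $k$, we assume that $\pi_1$, $\pi_2$ and all their sections are defined over $k$. Fix a zero section of each $\pi_i$, and let $\La_i$ be the Mordell--Weil group. By (b) and the Shioda--Tate formula, $\La_i$ is free of rank at least $15$. Let $G\subset\Aut(Y)$ be the group generated by the translations by $\La_1$ and $\La_2$.

We call the fibres of $\pi_1$ {\it rows} and the fibres of $\pi_2$ {\it columns}. Everything said about rows also holds for columns. By (b), each fibration is its own Weierstrass model, it has at most $24$ singular fibres, and the poles of its $j$-invariant are simple. By (a) and (b), the map $(\pi_1,\pi_2)$ is a finite double covering of $\P^1\times\P^1$. Its branch curve is smooth of bidegree $(4,4)$. Thus $\pi_2$ makes a smooth row a double covering of $\P^1$, whose branch locus meets those of at most $12$ other rows.

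All these properties, and the action of $G$, extend to a smooth projective model of $Y$ over the ring of integers of $k$ with finitely many primes inverted. Let $v$ be a place of degree one over a sufficiently large prime $p$, and write $Y(\F_p)$ for the set of points of the reduction at $v$. For $t\in\P^1(\F_p)$ let $E_t$ be the row over $t$. If it is smooth, put $N_t=|E_t(\F_p)|$ and let $\La(t)\subset E_t(\F_p)$ be the image of $\La_1$. The orbits of $\La_1$ in $E_t(\F_p)$ are the cosets of $\La(t)$. No implied constant below depends on $v$.

\begin{lem} \label{few}
For $m\geq1$ there are $O(m^{17/15})$ smooth rows with $|\La(t)|\leq m$.
\end{lem}
{\em Proof} Fix $15$ independent elements of $\La_1$. If $|\La(t)|\leq m$, then by the box principle some non-trivial linear combination $\si$ of them, with coefficients at most $m^{1/15}$ in absolute value, vanishes at $t$. There are $O(m)$ such $\si$. The intersection number of $\si$ with the zero section is $\frac12\langle\si,\si\rangle-2\ll m^{2/15}$, where $\langle\ ,\ \rangle$ is the height pairing. This number is non-negative and is preserved by reduction. So the two sections remain distinct modulo $v$, and meet in $O(m^{2/15})$ points. QED

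\medskip

Let $g$ be the multiplicative function on square-free integers less than $p$ whose value at a prime $q$ is $q/(q^2-1)$ if $p\equiv1\bmod q$, and $1/(q-1)$ otherwise. Then $g(q)$ is the proportion of matrices with an eigenvalue $1$ among the matrices of determinant $p$ in $\GL(2,\F_q)$.

\begin{lem} \label{cheb}
Let $m<p$ be square-free and let $\varepsilon>0$. The number of smooth rows with $m\,|\,N_t$ is $g(m)p+O_\varepsilon(m^{1+\varepsilon}\sqrt p)$.
\end{lem}
{\em Proof} Let $S\subset\SL(2,\Z/m)$ be the geometric monodromy group of the $m$-torsion of the rows. The modular curve $X(m)$ over $\ov\F_p$ is a Galois covering of the $j$-line with group $\SL(2,\Z/m)/\{\pm1\}$, and the inertia groups at the cusps are generated by the conjugates of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, see \cite{Ig}. The $j$-invariant of $\pi_1$ factors through the quotient of $X(m)$ by $\pm S$. It is non-constant with simple poles, so this quotient is unramified at the cusps. Hence $\pm S$ contains all these conjugates, and so $\pm S=\SL(2,\Z/m)$. As $-1$ is a square in this group, we get $S=\SL(2,\Z/m)$.

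The lemma now follows from the Chebotarev theorem in the form of \cite{MS}; we recall how the error term arises. The Frobenius elements lie in the coset of $S$ of determinant $p$. The class functions on this coset have an orthonormal basis of characters $\chi$ of the arithmetic monodromy group, including $\chi=1$, whose restrictions to $S$ are irreducible and distinct. Thus $\sum\chi(1)^2\leq|S|$. Write the characteristic function of the condition $\det(1-\gamma)=0$ as $\sum c_\chi\chi$. Then $c_1=\sum|c_\chi|^2=g(m)$.

The covering is tamely ramified in at most $24$ points. By Weil's theorem, for $\chi\neq1$ the sum of $\chi$ over the Frobenius elements of the smooth rows is $O(\chi(1)\sqrt p)$. By the Cauchy--Schwarz inequality the total error is $O((g(m)|S|p)^{1/2})$. Finally, $g(m)|S|\leq\prod_{q|m}q(q+1)\ll_\varepsilon m^{2+\varepsilon}$. QED

\begin{lem} \label{full}
There are $\gg p/\log p$ smooth rows with $\La(t)=E_t(\F_p)$.
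\end{lem}
{\em Proof} We have $g(q)=1/q+O(q^{-2})$ and $g(q)\leq2/3$, so the linear sieve \cite[Thm. 1]{Iw} applies to the integers $N_t$. For a fixed $s>2$ and large $z$ it says that the number of smooth rows for which $N_t$ has no prime factor less than $z$ is at least
$$c\,p\prod_{q<z}(1-g(q))-\sum_{m<z^s}|r_m|.$$
Here $c>0$ depends only on $s$, and $r_m$ is the error term in Lemma \ref{cheb}. Take $z=p^{0.12}$ and $z^s=p^{0.245}$. The sum is $O(p^{0.99+\varepsilon})$, so we obtain $\gg p/\log p$ rows.

If $\La(t)\neq E_t(\F_p)$ for one of them, then $|\La(t)|\leq N_t/z\leq2p^{0.88}$. By Lemma \ref{few} this happens for $O(p^{0.998})$ rows only. QED

\begin{prop} \label{orbit}
There is an integer $C$ such that, for all but finitely many places $v$ of degree one, $G$ has an orbit in $Y(\F_p)$ whose complement has at most $C$ points.
\end{prop}
{\em Proof} Let $\O$ be an orbit. Let $R$ be the larger of the number of smooth rows and the number of smooth columns that meet $\O$. By symmetry we can assume that it is the number of rows. In each of these $R$ rows choose a coset $S_t\subset\O$ of $\La(t)$. Since $\O$ meets at most $R+24$ columns, we have $|S_t|\leq2(R+24)$. Let $\nu_t(s)\in\{0,1,2\}$ be the number of points of $S_t$ in the column over $s\in\P^1(\F_p)$. If two rows $t,t'$ have disjoint branch loci, then $\sum_s\nu_t(s)\nu_{t'}(s)$ is the number $I$ of Section \ref{s2} for the cosets $S_t$ and $S_{t'}$.

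\smallskip

{\it Step} 1. We show that either $R\ll1$ or $R\gg p$. Let $R$ be large. By Lemma \ref{few}, at least half of our rows satisfy $|S_t|\gg R^{15/17}$. Subdividing dyadically, we find $\mu\gg R^{15/17}$ and a set of $L\gg R/\log R$ rows with $\mu\leq|S_t|\leq2\mu$ and with pairwise disjoint branch loci. Let $\nu$ be the sum of the $\nu_t$ over this set. By (\ref{inc}) we have
$$\sum_s\nu(s)\geq L\mu,\qquad\sum_s\nu(s)^2\ll L\mu+L^2(\mu^{3/4}+\mu^2/p).$$
The Cauchy--Schwarz inequality gives
$$\frac1{R+24}\leq\frac{\sum\nu(s)^2}{(\sum\nu(s))^2}\ll\frac1{L\mu}+\frac1{\mu^{5/4}}+\frac1p\ll\frac1{R^{75/68}}+\frac1p.$$
This proves the claim. Call $\O$ {\it small} in the first case and {\it large} in the second.

A small orbit has at most $2(R+24)^2\ll1$ points. So the row through any of its points is singular or has $|\La(t)|\ll1$. By Lemma \ref{few} there are $O(1)$ such rows, and the same is true for columns. Hence the union of all small orbits has $O(1)$ points.

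\smallskip

{\it Step} 2. It remains to show that there is only one large orbit. Let $\O$ be large. By Lemma \ref{few} only $O(p^{119/120})$ rows have $|\La(t)|<p^{7/8}$. So among our rows we can choose $L=\lfloor\sqrt p\rfloor$ with $|S_t|\geq p^{7/8}$ and with pairwise disjoint branch loci. The functions $f_t=(p+1)\nu_t/|S_t|$ have mean value $1$ on $\P^1(\F_p)$. Using Lemma \ref{weil} for $t\neq t'$, we get
$$\sum_sf_t(s)^2\ll p^{9/8},\qquad\sum_sf_t(s)f_{t'}(s)=p+O(p^{3/4}).$$
Therefore
$$\sum_s\Big(\frac1L\sum_tf_t(s)-1\Big)^2\ll\frac{p^{9/8}}L+p^{3/4}\ll p^{3/4}.$$
A column that misses $\O$ contributes $1$ to this sum. Hence $\O$ meets all but $O(p^{3/4})$ columns. The same argument, now starting from the columns, shows that $\O$ meets all but $O(p^{3/4})$ rows.

By Lemma \ref{full}, any two large orbits meet a common row on which $\La_1$ acts transitively. Thus they coincide. QED

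\section{Density on well fibred K3 surfaces} \label{s4}

We keep the notation of Section \ref{s3}. The next lemma is known, and much more is proved in \cite{CDMZ} and \cite{UU}.

\begin{lem} \label{cross}
There are infinitely many points of $Y(\ov k)$ on smooth rows at which the zero section of $\pi_1$ meets another section transversally.
\end{lem}
{\em Proof} Over a small disc in $\P^1(\C)$ write the rows as $\C/(\Z+\Z\tau(t))$. A non-zero $\si\in\La_1$ is given by a holomorphic function $z=a+b\tau$, where $a$ and $b$ are real-valued. We have
$$da+\tau\,db=(z'-b\tau')\,dt.$$
The fibration is not isotrivial and $\si$ has infinite order, so $(a,b)$ is not constant by Manin's theorem of the kernel \cite{M}. Hence $z'-b\tau'\neq0$ on a non-empty open set, where $(a,b)$ is a local diffeomorphism. This set contains infinitely many points $t_0$ at which $(a,b)$ takes a rational value $(a_0,b_0)$. Let $n$ be a common denominator of $a_0$ and $b_0$. Near $t_0$ the section $n\si$ is given by $n(z-a_0-b_0\tau)$, which has a simple zero at $t_0$. QED

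\medskip

For a projective variety $V$ over a field $K$, let $V(K)_{\rm rat}$ be the set of points $f(u)$, where $f:\P^1_K\to V$ is a non-constant $K$-morphism and $u\in\P^1(K)$.

\begin{theo} \label{dense}
Let $Y$ be a K3 surface over a number field $k$ such that $\ov Y$ is well fibred. There is a finite extension $K/k$ such that $Y(K)_{\rm rat}$ is dense in $Y(K_v)$ for all but finitely many places $v$ of $K$ of degree one.
\end{theo}
{\em Proof} Enlarge $k$ as in Section \ref{s3}, and let $C$ be the constant of Proposition \ref{orbit}. A place of degree one of an extension of $k$ lies over a place of degree one of $k$, so the same $C$ serves for all finite extensions. Fix a prime $n>C+1$ and non-zero sections $\si_i\in\La_i$. Let $T_i\subset\P^1(\ov k)$ be the finite set over which $C!\,\si_i$ meets the zero section of $\pi_i$. Choose $K$ over which the following are rational:

\smallskip

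(i) $C+1$ distinct points given by Lemma \ref{cross};

(ii) the points of $T_1$ and $T_2$;

(iii) for $i=1,2$, a point of order $n$ in the smooth locus of each non-cuspidal fibre of $\pi_i$ over $T_i$.

\smallskip

\noindent Let $K_v=\Q_p$, where $p$ is large. We can assume that the points in (i) remain distinct transversal intersections on smooth rows modulo $v$. We can also assume that the fibres over $T_i$ keep their type, and that the points in (iii) reduce to smooth points of order $n$.

Let $\sB\subset Y(\Q_p)$ be the complement to the closure of $Y(K)_{\rm rat}$. We need to show that $\sB$ is empty. This set is open and $G$-stable, and it does not meet any section of $\pi_1$ or $\pi_2$. Multiplication by a non-zero integer is a finite endomorphism of the union of the smooth fibres of $\pi_i$, so it preserves the part of $Y(K)_{\rm rat}$ in this union. By continuity we obtain the following property.

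\smallskip

\noindent$(*)$ {\it Let $b$ and $b'$ be $\Q_p$-points of a smooth row or column. If $b\in\sB$ and $b$ is in the closed subgroup generated by $b'$, then $b'\in\sB$.}

\smallskip

The lifts of a point $y\in Y(\F_p)$ to $Y(\Z/p^2)$ form an affine plane over $\F_p$. Let $\sB_y$ be the intersection of this plane with the image of $\sB$. The elements of $G$ induce affine isomorphisms between these planes. Let $\O$ be the orbit of Proposition \ref{orbit}.

\smallskip

{\it Step} 1. We show that $\sB_y$ is contained in a line for every $y\in\O$. It is enough to do this for one $y$. At least one of the points in (i) has its reduction $y$ in $\O$. Let $\si$ be the corresponding section. Choose a coordinate $t$ on $\P^1_{\Z_p}$ which vanishes under this point, and a local equation $\zeta$ of the zero section. Then $(t,\zeta)$ identifies the residue disc of $y$ with $(p\Z_p)^2$.

By transversality, $\zeta(\si(t))$ and $t$ have the same valuation. If this valuation is $1$, then $\si(t)$ is a topological generator of the kernel of reduction of the row over $t$, a group isomorphic to $\Z_p$. By $(*)$ this kernel does not meet $\sB$. Hence $\sB_y$ is contained in the line $t\equiv0\bmod p^2$.

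\smallskip

{\it Step} 2. We show that $\sB_y$ is empty for every $y\in\O$. Again one $y$ is enough. Since $g(2)=2/3$, Lemma \ref{cheb} shows that $p/3+O(\sqrt p)$ smooth rows have an odd number of points, and likewise for columns. So we can choose $y\in\O$ whose row and column are smooth, meet transversally at $y$, and have an even number of points. By the Hasse bound these numbers are prime to $p$.

Suppose that $b\in\sB$ reduces to $y$. The group of $\Q_p$-points of the row through $b$ is the product of a finite group of order prime to $p$ and the kernel of reduction $\Z_p$. Write $b=(b_0,b_1)$ accordingly. By $(*)$ we have $(b_0,u)\in\sB$ for all $u\in\Z_p^*$. This gives $p-1$ points of $\sB_y$ on a line in the direction of the row. In the same way we get $p-1$ points of $\sB_y$ on a line in the direction of the column. This contradicts Step 1.

\smallskip

{\it Step} 3. The image $\ov\sB$ of $\sB$ in $Y(\F_p)$ is thus a $G$-stable set of at most $C$ points. Suppose that $y\in\ov\sB$. The row and the column through $y$ have intersection number $2$, so they are not both singular at $y$. By symmetry we can assume that $y$ is a smooth point of its row. The group $\La_1$ acts on the smooth locus of this row by translations, and the orbit of $y$ has at most $C$ points. So $C!\,\si_1$ vanishes on this row, which is therefore the reduction of a row over $T_1$.

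Since $\sB$ is open, there is a point $b\in\sB$ that reduces to $y$ and lies on a smooth row $E$ over $\Q_p$. Let $E^0\subset E(\Q_p)$ be the group of points with non-singular reduction on our Weierstrass model. It maps onto the group of smooth $\F_p$-points of the row through $y$, with kernel $\Z_p$.

Assume that the row through $y$ is not cuspidal. By (iii) the Sylow $n$-subgroup of the profinite group $E^0$ is non-trivial. It is finite, and reduction is injective on it. Write $b=b_0+b_1$, where $b_0$ is the component of $b$ in this subgroup. Put $\beta=b_0$ if $b_0\neq0$, and let $\beta\in E^0$ be any point of order $n$ otherwise. By $(*)$ the points $j\beta+b_1$, where $1\leq j<n$, are in $\sB$. They have $n-1>C$ distinct reductions, a contradiction.

Assume finally that the row through $y$ is cuspidal. Then $E^0\simeq\Z_p$, as in \cite[Lemma 2.2]{KNS}. Indeed, both coefficients of a short Weierstrass equation are divisible by $p$. Rescaling by $p^{1/6}$ gives an integral equation over $\Q_p(p^{1/6})$ whose formal group contains $E^0$. This formal group is torsion-free because $6<p-1$, so $E^0$ is a torsion-free extension of $\Z/p$ by $\Z_p$. Now every point of $E^0$ with non-zero reduction is a topological generator, and so lies in $\sB$ by $(*)$. Thus $\ov\sB$ has at least $p-1>C$ points, which is again a contradiction. QED

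\section{Density on Kummer surfaces} \label{s5}

Let $A$ be an abelian surface over a number field $k$. The surface $X=\Kum(A)$ contains $X_0=(A\setminus A_2)/\{\pm1\}$ as a dense open subset. For a plane $\Phi\subset A_\ell$, multiplication by $\ell$ factors as $A\to A/\Phi\to A$. The second isogeny induces a finite morphism
$$f_\Phi:Y_\Phi\longrightarrow X_0,$$
where $Y_\Phi$ is a dense open subset of $\Kum(A/\Phi)$.

\begin{lem} \label{lift}
Let $\ell$ be an odd prime, and let ${\cal P}$ be a set of planes whose union is $A_\ell$. Suppose that $A_\ell\subset A(k)$. Let $v$ be a finite place of good reduction for $A$ that does not divide $\ell$. Then
$$X_0(k_v)=\bigcup_{\Phi\in{\cal P}}f_\Phi(Y_\Phi(k_v)).$$
\end{lem}
{\em Proof} A point $x\in X_0(k_v)$ is the image of a point $a\in A(\ov k_v)$ such that $\gamma(a)=\chi(\gamma)a$ for all $\gamma\in\Gal(\ov k_v/k_v)$, where $\chi$ is a character with values in $\{\pm1\}$. It suffices to find $b\in A(\ov k_v)$ and $\Phi\in{\cal P}$ such that
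$$\ell b=a,\qquad\gamma(b)-\chi(\gamma)b\in\Phi\quad\text{for all }\gamma.$$
The image of $b$ in $Y_\Phi$ is then a $k_v$-point above $x$.

If $\chi\neq1$, then $a$ is a $k_v$-point of the quadratic twist $A^\chi$, which has no $k_v$-points of order $\ell$. The group $A^\chi(k_v)$ has an open pro-$p$ subgroup of finite index, where $p\neq\ell$ is the residue characteristic. Hence it is $\ell$-divisible. We take $b\in A^\chi(k_v)$ and any $\Phi$.

If $\chi=1$, take any $b$ with $\ell b=a$. The map $\gamma\mapsto\gamma(b)-b$ is a homomorphism to $A_\ell$. It is unramified because $A$ has good reduction and $v\nmid\ell$. So its image is cyclic, and is contained in some $\Phi\in{\cal P}$. QED

\medskip

\noindent{\em Proof of the Main Theorem} Let $\ell$ be the prime given by Corollary \ref{cover} for $\ov A$, and let ${\cal P}$ be the set of planes $\Phi$ such that $\Kum(\ov A/\Phi)$ is well fibred. Enlarge $k$ so that $A_\ell\subset A(k)$. The conclusion of Theorem \ref{dense} persists when $K$ is replaced by a finite extension. So there is one field $K$ for which it holds for all the surfaces $\Kum(A/\Phi)$, $\Phi\in{\cal P}$.

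Let $v$ be a place of $K$ of degree one outside a suitable finite set, and let $x\in X_0(K_v)$. By Lemma \ref{lift} we have $x=f_\Phi(y)$ for some $\Phi\in{\cal P}$ and $y\in Y_\Phi(K_v)$. By Theorem \ref{dense}, $y$ is a limit of points of $\Kum(A/\Phi)(K)_{\rm rat}$ lying in $Y_\Phi$. The finite morphism $f_\Phi$ contracts no curves, so their images are in $X(K)_{\rm rat}$. These images converge to $x$. Since $X$ is smooth, $X_0(K_v)$ is dense in $X(K_v)$. Hence $X(K)_{\rm rat}$ is dense in $X(K_v)$. QED

\medskip

\noindent{\bf Remark} By Hensel's lemma, the conclusion says that $X(K)$ maps onto $X(\Z/p^m)$ for every $m\geq1$, where the reduction is taken at $v$ on a fixed model of $X$.

\medskip

Since a finite extension is allowed, the Main Theorem holds for every K3 surface over $k$ that becomes a Kummer surface over $\ov k$.

\medskip

\noindent{\bf Example 1} Let $P$ and $Q$ be separable polynomials of degree $3$ or $4$ over $k$. The theorem applies to the K3 surface with affine equation
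$$z^2=P(x)Q(y).$$
This includes all the Kummer surfaces with trivial Brauer group found in \cite{SZ2}, and their twists by $2$-coverings.

\medskip

\noindent{\bf Example 2} The theorem applies to the minimal resolution of Kummer's quartic attached to any curve of genus $2$. It also applies to every smooth diagonal quartic surface in $\P^3_k$, because the Fermat quartic is a Kummer surface over $\ov k$, see \cite{PS}.

\medskip

\noindent{\bf Question.} Is $X(K)$ dense in $\prod_{v\notin S}X(K_v)$ for a suitable finite extension $K$ and a suitable finite set $S$? Lemma \ref{lift} does not reduce this to the well fibred case, because different places can require different planes $\Phi$.

\end{document}
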